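# Tight Guarantees for Vehicle Sharing Networks with Time-Varying Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pricing, dispatch and repositioning for $C$ vehicles on a network of $N$ locations when demand varies arbitrarily over time. The known constant-factor guarantee for such networks relies on steady state. We determine what can be achieved without it. The answer depends on whether vehicles can drive empty.

If they can, and driving is free, a calendar of prices fixed in advance earns a tight $1-(1-1/C)^C>63\%$ of the optimal dynamic policy. This holds on every network and horizon, with remote pickups, random travel times and vehicle attributes such as battery charge. With driving costs, we find the exact ratio as a function of the cost share. A linear program computes the calendar, and beating its large-fleet ratio with any policy is NP-hard. The same threshold holds for classical dynamic fleet management with batch matching. If vehicles cannot drive empty, the tight ratio for calendars falls to $1/C$, and the optimal policy is NP-hard to approximate within $C^{1-\epsilon}$. Polynomial hardness persists with identical vehicles and no remote pickups.

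## 1. Introduction

Demand in ride-hailing, robotaxi and bike sharing systems changes about as fast as vehicles cross a city. A morning peak may last only a few trips, and its flows reverse in the evening. Each price and each assignment changes where vehicles will be when the next customers arrive. An optimal policy must therefore track the whole fleet, and it is natural to ask how much a simpler policy loses.

For stationary demand this question is well understood. Waserhole and Jost (2016), Banerjee et al. (2022) and Benjaafar and Shen (2023) show that static prices are nearly optimal when vehicles far outnumber locations. Elmachtoub and Shi (2026) remove that condition: static prices always earn at least $C/(2C-1)$ of the optimal long-run revenue, and this is tight when $N\ge C$. Their proof rests on the product-form steady state of a closed queueing network.

Time-varying demand has no such steady state, and the available guarantees again require many vehicles per location. To our knowledge, it was not known whether any efficient policy earns a constant fraction of the optimum. We settle this question for *price calendars*, which fix every fare and every dispatch and repositioning probability in advance as a function of time.

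| Setting | Tight ratio for calendars | NP-hard for any policy to guarantee |
|---|---|---|
| Empty travel, free driving | $1-(1-1/C)^C$ | $1-1/e+\epsilon$ |
| Empty travel, cost share $\kappa$ | $\gamma_C(\kappa)$, defined in (4) | $\gamma_\infty(\kappa)+\epsilon$ |
| No empty travel | $1/C$ | $C^{\epsilon-1}$ |

The first two rows are Theorems 1–3. They do not depend on the network, the horizon or the speed at which demand changes. The policy keeps entire vehicle trajectories independent by sending surplus vehicles on suitably chosen empty trips. Theorem 4 obtains the same threshold against a platform that matches requests in batches. The last row, Theorems 5 and 6, shows that empty travel is necessary. In every row, dynamic pricing cannot substantially improve the worst-case guarantee of a calendar in polynomial time, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

### 1.1. Related Literature

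For time-varying demand, Özkan and Ward (2020), Chen et al. (2024) and Kanoria and Qian (2024) give matching and pricing policies that are asymptotically optimal in large markets. Braverman et al. (2019) prove asymptotic optimality of static empty-car routing under stationary demand. Dynamic fleet management with random loads has long been treated by approximate dynamic programming (Cheung and Powell 1996, Godfrey and Powell 2002), and we know of no constant-factor guarantee in that literature. Dickerson et al. (2021) obtain a ratio of $1/2-\epsilon$ with nonstationary arrivals when each vehicle returns to its own base after a trip. Ma et al. (2021) study calendars for inventory that is not reused.

Our methods draw on online stochastic matching against the optimal online policy (Papadimitriou et al. 2021). Our relaxation extends one of Torrico and Toriello (2022), and our bidding rule is that of Braverman et al. (2022). Braverman et al. (2025) discard losing bidders to control correlation among resources that are used once. Our phantom trips are a counterpart of this idea for resources that keep moving. We average prices as in Besbes et al. (2022) and Elmachtoub and Shi (2026), and the batch policy uses the random-order attenuation of Lee and Singla (2018). The dependence on cost has the same form as in submodular maximization with modular costs (Jin et al. 2021).

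## 2. Model and Preliminaries

There are $T$ periods, which may represent arbitrarily short intervals. Period $t$ is $[t-1,t)$. A vehicle is either busy or idle in a state $i\in[N]$. A state is a location, possibly together with attributes such as battery charge or vehicle identity. Initially $x_i$ vehicles are idle in state $i$, and $\sum_i x_i=C$.

Customers of type $k\in\mathcal K$ arrive in independent Poisson processes, at rate $\Lambda_{kt}$ in period $t$. A set $\mathcal A_t\subseteq[N]\times\mathcal K$ records which states can serve which types. When a customer arrives, the platform either declines or selects a compatible idle vehicle and quotes a price. Customers do not wait.

We describe a quote by its acceptance probability $q\in[0,1]$. Its expected payment $r_{ikt}(q)$ is nonnegative, continuous and concave. A fixed fare $f$ with admission control is the case $r(q)=fq$. If the customer accepts, the platform pays a driving cost $c_{ikt}\ge0$. The vehicle then becomes idle in state $j$ at the start of period $t'>t$ with probability $H_{ikt}(j,t')$. Acceptances and trip outcomes are drawn independently.

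With **empty travel**, an idle vehicle in state $i$ may be sent along any $(i,k)\in\mathcal A_t$ at the end of period $t$. It earns no fare and has the same cost and outcome distribution as a loaded vehicle. Pure repositioning and charging moves are types with zero arrival rate. We assume empty travel until Section 6.

The **station model** is the special case in which states are locations, types are pairs $(i,j)$, and type $(i,j)$ is served only from $i$ and ends at $j$. This is the network of Elmachtoub and Shi (2026), with time-varying data and travel times rounded to periods.

A dynamic policy may randomize and use the entire past. Let $R(\pi)$ and $D(\pi)$ be its expected revenue and driving cost. For $\kappa\in[0,1)$, define

$$
P^*=\sup_\pi\,[R(\pi)-D(\pi)],\qquad 
P^*_\kappa=\sup_{\pi:\ D(\pi)\le\kappa R(\pi)}[R(\pi)-D(\pi)].
$$

Thus $P^*_\kappa=P^*$ whenever an optimal policy spends at most a share $\kappa$ of its revenue on driving. In particular, $P_0^*=P^*$ when driving is free.

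### 2.1. Plans

A plan specifies expected activity. It consists of measurable functions $y_{ik}(s)$ and $z_{ik}(s)$, for offers and acceptances at time $s$, and numbers $u_{ikt}\ge0$ for empty moves. All vanish outside $\mathcal A_t$. For $s$ in period $t$, define departures and idle vehicles by

$$
\begin{aligned}
d_{ikt}&=\Lambda_{kt}\int_{t-1}^{t}z_{ik}+u_{ikt},
\qquad \omega_i(s)=\omega_{it}-\sum_k\Lambda_{kt}\int_{t-1}^{s}z_{ik},\\
\omega_{i1}&=x_i,\qquad
\omega_{i,t+1}=\omega_{it}-\sum_k d_{ikt}+\sum_{t'\le t}\sum_{j,k}d_{jkt'}H_{jkt'}(i,t+1).
\end{aligned}\tag{1}
$$

A **plan** must satisfy

$$
0\le z_{ik}(s)\le y_{ik}(s)\le\omega_i(s),\qquad
\sum_i y_{ik}(s)\le1,\qquad
\sum_k d_{ikt}\le\omega_{it}.\tag{2}
$$

With the convention $0/0=0$, its revenue and cost are

$$
\bar R=\sum_{i,k,t}\Lambda_{kt}\int_{t-1}^t y_{ik}\,r_{ikt}(z_{ik}/y_{ik})\,ds,
\qquad \bar D=\sum_{i,k,t}c_{ikt}d_{ikt}.
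$$

Plans form a convex set containing zero. Multiplying a plan by $\beta\in[0,1]$ therefore gives a plan with revenue $\beta\bar R$, cost $\beta\bar D$ and $\sum_i y_{ik}\le\beta$.

**Lemma 1.** *For every dynamic policy $\pi$, there is a plan with $\bar R\ge R(\pi)$ and $\bar D=D(\pi)$.*

*Proof.* Include the policy's random seed in the history. Let $I_k(s)$ and $Q_k(s)$ be the state and acceptance probability it would choose if a type-$k$ customer arrived at time $s$, with $I_k(s)=0$ if it would decline. These processes are predictable. At noninteger times set

$$
y_{ik}(s)=\mathbb P(I_k(s)=i),\qquad z_{ik}(s)=\mathbb E[Q_k(s)\mathbf 1\{I_k(s)=i\}],
$$

and set both to zero at integer times. Let $u_{ikt}$ be the expected number of empty moves.

By the Poisson compensation formula, $d_{ikt}$ is the expected number of departures along $(i,k)$ in period $t$. Hence the costs agree and $\omega$ is the expected number of idle vehicles. Constraints (2) hold because offers and moves require idle vehicles and each customer receives at most one offer. Finally, Jensen's inequality gives

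$$
\mathbb E[r_{ikt}(Q_k)\mathbf 1\{I_k=i\}]\le y_{ik}\,r_{ikt}(z_{ik}/y_{ik}).\qquad\blacksquare
$$

## 3. The Performance of Price Calendars

A **calendar** consists of bid probabilities $a_{ik}(s)$, quotes $q_{ik}(s)$ and move probabilities $\eta_{ikt}$ with $\sum_k\eta_{ikt}\le1$. All are fixed at time zero. It operates as follows.

1. **Customers.** When a type-$k$ customer arrives at time $s$, each idle vehicle in state $i$ bids independently with probability $a_{ik}(s)$. The bidder with the largest $r_{ikt}(q_{ik}(s))$ wins, with ties broken by vehicle index. The customer receives the winner's quote.
2. **Phantom trips.** For each vehicle $v$ and type $k$, simulate an independent Poisson process of rate $\Lambda_{kt}$. At each of its points, repeat the bidding with fresh randomness. If $v$ is in state $i$, bids and *loses*, then with probability $q_{ik}(s)$ it ceases to be idle and is sent empty along $(i,k)$ at the end of the period. No other vehicle is affected.
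3. **Planned moves.** At the end of period $t$, each vehicle still idle in state $i$ independently takes $(i,k)$ empty with probability $\eta_{ikt}$.

In the station model with $a\equiv1$, this policy posts a price for each trip and time, and serves willing customers whenever it can. At each location, every idle vehicle but one also leaves empty at the rate at which willing customers arrive.

The calendar of a plan is

$$
a_{ik}=\frac{y_{ik}}{\omega_i},\qquad q_{ik}=\frac{z_{ik}}{y_{ik}},\qquad \eta_{ikt}=\frac{u_{ikt}}{\omega_i(t-)}.\tag{3}
$$

These are valid probabilities by (2).

**Lemma 2.** *Under any calendar, the vehicle trajectories are mutually independent. Under (3), the expected numbers of idle vehicles and departures equal those of the plan.*

*Proof.* A trajectory records when a vehicle commits to each trip and how that trip ends, but not whether it carries a customer. Fix the state of the fleet at time $s$ and a vehicle $v$ idle in state $i$. Let $w$ be its probability of winning a bid for type $k$. It bids and loses with probability $a_{ik}(s)-w$. It therefore commits to $(i,k)$ at rate

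$$
\Lambda_{kt}\,w\,q_{ik}(s)+\Lambda_{kt}\,(a_{ik}(s)-w)\,q_{ik}(s)=\Lambda_{kt}\,a_{ik}(s)\,q_{ik}(s).
$$

This rate does not depend on the other vehicles, and no two vehicles commit simultaneously within a period. The joint process thus has the generator of independent single-vehicle chains. Planned moves and trip outcomes are independent by construction, which proves the first claim.

For the second claim, induct on $t$. Within a period, the expected number $m_i$ of idle vehicles satisfies $m_i'=-m_i\sum_k\Lambda_{kt}a_{ik}q_{ik}$ almost everywhere. So does $\omega_i$, because $\omega_i a_{ik}q_{ik}=z_{ik}$. The coefficients are bounded and the initial values agree, so $m_i=\omega_i$. Expected departures are then $d_{ikt}$, and (1) gives agreement at the start of the next period. ∎

Let $P^{\rm cal}$ be the supremum of profit over calendars. Define $g_C(\beta)=1-(1-\beta/C)^C$, $g_\infty(\beta)=1-e^{-\beta}$, and

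$$
\gamma_C(\kappa)=\max_{0\le\beta\le1}\frac{g_C(\beta)-\kappa\beta}{1-\kappa}.\tag{4}
$$

**Theorem 1.** *For every dynamic policy $\pi$ and every $\beta\in[0,1]$, some calendar has revenue at least $g_C(\beta)R(\pi)$ and cost exactly $\beta D(\pi)$. Moreover, for every $C$ and $\kappa\in[0,1)$,*

$$
\inf\frac{P^{\rm cal}}{P^*_\kappa}=\gamma_C(\kappa)\ \ge\ \gamma_\infty(\kappa)=
\begin{cases}
\dfrac{1-1/e-\kappa}{1-\kappa},&\kappa\le1/e,\\[2mm]
1+\dfrac{\kappa\ln\kappa}{1-\kappa},&\kappa\ge1/e,
\end{cases}
$$

*where the infimum is over all instances with $C$ vehicles and $P_\kappa^*>0$.*

**Comparison to Prior Guarantees.** With free driving the ratio is $1-(1-1/C)^C$, which exceeds $C/(2C-1)$ for all $C\ge2$. It stays above one half for every $C$ while $\kappa<1-2/e\approx26\%$, and it is positive for all $\kappa<1$. Theorem 1 does not subsume the result of Elmachtoub and Shi (2026), which needs no empty travel. Our control is also broader than their supply redirection, which acts only when a trip ends.

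**Intuition on the Guarantee.** A vehicle that loses a customer to another vehicle loses both the fare and the move. Under stationary demand it can wait for the next customer. Under changing demand the opportunity may be gone, and the errors accumulate. Phantom trips supply the missing moves, so only the fare is lost. When driving is expensive, choosing $\beta<1$ reduces competition among vehicles and hence the need for phantom trips.

### 3.1. Proof of Theorem 1

**Lemma 3.** *If a plan satisfies $\sum_i y_{ik}(s)\le\beta$ for all $k$ and $s$, where $0<\beta\le1$, then its calendar earns revenue at least $(g_C(\beta)/\beta)\bar R$.*

*Proof.* Fix $k$ and $s$, and write $\rho_i=r_{ikt}(q_{ik}(s))$. For $x\ge0$, let $p_v(x)$ be the probability that vehicle $v$ bids from a state with $\rho_i>x$. By Lemma 2, these events are independent and

$$
\sigma(x):=\sum_v p_v(x)=\sum_{i:\rho_i>x}y_{ik}(s)\le\beta.
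$$

The AM–GM inequality and concavity of $g_C$ show that the expected payment is

$$
\int_0^\infty\Big[1-\prod_v(1-p_v(x))\Big]dx
\ \ge\int_0^\infty g_C(\sigma(x))\,dx
\ \ge\frac{g_C(\beta)}{\beta}\sum_i y_{ik}(s)\rho_i.
$$

Multiply by $\Lambda_{kt}$, integrate over $s$ and sum over $k$. ∎

Take the plan of Lemma 1, multiply it by $\beta$, and apply Lemmas 2 and 3. This proves the first statement of Theorem 1, the case $\beta=0$ being trivial. If $D\le\kappa R$ and $g=g_C(\beta)$, then $g\le\beta$ gives

$$
gR-\beta D-\frac{g-\kappa\beta}{1-\kappa}(R-D)=\frac{(\beta-g)(\kappa R-D)}{1-\kappa}\ge0.\tag{5}
$$

Hence $P^{\rm cal}\ge\gamma_C(\kappa)P^*_\kappa$. We also have $g_C\ge g_\infty$, and for $C=\infty$ the maximum in (4) occurs at $\beta=\min\{1,\ln(1/\kappa)\}$.

For tightness, start all vehicles at a depot with no demand. At the end of period 1, each can move to any of $C$ locations at cost $\kappa(1-e^{-\lambda})$. In period 2, the last period, each of these locations has its own customers, with rate $\lambda$, fare 1 and no driving cost. Sending one vehicle to each location gives $P^*_\kappa\ge C(1-\kappa)(1-e^{-\lambda})$.

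Suppose a calendar sends each vehicle to location $j$ with probability $\eta_j$, and put $\beta=\sum_j\eta_j$. The expected number of occupied locations is $\sum_j[1-(1-\eta_j)^C]\le Cg_C(\beta)$. Its profit is therefore at most $C[\lambda g_C(\beta)-\kappa\beta(1-e^{-\lambda})]$. Letting $\lambda\to0$ completes the proof. ∎

### 3.2. Random Demand Shocks

Suppose the rates $\Lambda_{kt}$ follow an exogenous stochastic process with finitely many paths, and the rates for each period are observed at its start. They may be correlated in any way across types and time.

**Corollary 1.** *The guarantee of Theorem 1 holds for a calendar whose entries depend on the observed rates but not on the state of the fleet.*

*Proof.* Condition on the path of rates and apply the construction above. Since $\pi$ does not anticipate, the period-$t$ entries of its plan, and thus of (3), depend only on the rates up to period $t$. Now average over paths. ∎

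## 4. Computing a Calendar

Assume that each $r_{ikt}$ is piecewise linear and given explicitly, as it is for randomized quotes from a finite price menu. Let $\bar\Lambda=\max_t\sum_k\Lambda_{kt}$.

**Theorem 2.** *For fixed $\kappa$, a calendar with profit at least $(\gamma_C(\kappa)-\epsilon)P^*_\kappa$ can be computed by one linear program, in time polynomial in the input size, $C$, $\bar\Lambda$ and $1/\epsilon$.*

*Proof.* Fix $\delta\in(0,1)$ and a rational $\beta\in[0,1]$. Divide each period into $L\ge T\bar\Lambda/\delta$ equal slots, and restrict $y$ and $z$ to be constant on slots. Impose (1) and (2), except that $y_{ik}\le\omega_i$ is required only at the start of each slot. Maximize

$$
(1-\delta)g_C(\beta)\bar R-\beta\bar D.\tag{6}
$$

This is a linear program because $y\,r(z/y)$ is a minimum of linear functions of $(y,z)$.

Averaging any plan over slots gives a feasible solution, since $\omega_i(s)$ is nonincreasing within a period. Averaging preserves $\bar D$ and, by concavity, does not decrease $\bar R$. By Lemma 1, the optimum is at least $(1-\delta)g_C(\beta)R(\pi)-\beta D(\pi)$ for every $\pi$.

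Conversely, take a feasible solution and let $\theta=1-\bar\Lambda/L$. Within a slot, $\omega_i$ falls by at most a fraction $1-\theta$ of its starting value. Hence $\theta y_{ik}(s)\le\omega_i(s)$ throughout. Multiply $y,z,u$ in period $t$ by $\theta^t$, and let $\hat\omega$ be the resulting solution of (1).

We claim that $\hat\omega_{it}\ge\theta^{t-1}\omega_{it}$, which holds for $t=1$. If it holds for $t$, then

$$
\hat\omega_i(s)\ge\theta^{t-1}\omega_i(s)\ge\theta^t y_{ik}(s),\qquad
\hat\omega_{it}-\theta^t\sum_kd_{ikt}\ge\theta^t\Big(\omega_{it}-\sum_kd_{ikt}\Big)\ge0.
$$

Arrivals into period $t+1$ are scaled by at least $\theta^t$, so the claim holds for $t+1$. The same inequalities show that the scaled solution is a plan. Its revenue is at least $\theta^T\bar R\ge(1-\delta)\bar R$, and its cost is at most $\bar D$.

After multiplying this plan by $\beta$, Lemmas 2 and 3 give a calendar with profit at least (6). By (5), this profit is at least

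$$
\frac{g_C(\beta)-\kappa\beta-\delta}{1-\kappa}\,P_\kappa^*.
$$

Choose $\delta\le\epsilon(1-\kappa)/2$, and take $\beta$ within $\delta$ of a maximizer in (4). ∎

### 4.1. No Efficient Policy Does Better

**Theorem 3.** *Fix a rational $\kappa\in[0,1)$ and $\epsilon>0$. Given an instance and $V>0$, it is NP-hard to distinguish $P^*_\kappa\ge V$ from $P^*\le(\gamma_\infty(\kappa)+\epsilon)V$, even with two periods and fixed fares.*

In all our hardness results, the fleet size, horizon, rates and fares are polynomially bounded. A polynomial-time policy with a better guarantee could therefore be simulated to decide the gap problem, giving $\mathrm{NP}\subseteq\mathrm{BPP}$. By contrast, for matching resources that are used only once, the ratio $1-1/e$ can be beaten (Braverman et al. 2025).

## 5. Batch Matching

In dynamic fleet management, the operator sees all requests of a period before assigning any of them. Fares $f_{ikt}\ge0$ are fixed. The operator chooses a matching between idle vehicles and requests, and then chooses empty moves. This makes the benchmark stronger, and Lemma 1 no longer applies. In this section, $P^*_\kappa$ refers to batch policies.

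**Theorem 4.** *With batch matching and fixed $\kappa$, a polynomial-time policy earns at least $(\gamma_\infty(\kappa)-\epsilon)P^*_\kappa$. Theorem 3 continues to hold, so this ratio is optimal.*

For the running time, we take the probabilities $e^{-\Lambda_{kt}}$ as the rational input.

*Proof.* **Relaxation.** Let $z_{ikt}$ and $u_{ikt}$ be the expected numbers of loaded and empty trips. Put $d=z+u$ and define $\omega_{it}$ by the recursion in (1). Every batch policy satisfies $\sum_kd_{ikt}\le\omega_{it}$ and

$$
\sum_i z_{ikt}\le\Lambda_{kt},\qquad
\sum_{k\in S}z_{ikt}\le\omega_{it}\Big(1-e^{-\sum_{k\in S}\Lambda_{kt}}\Big)\quad(S\subseteq\mathcal K).\tag{7}
$$

For the last inequality, vehicles can serve types in $S$ only if some such request arrives. That event is independent of the fleet's state at the start of the period.

Multiply any feasible $(z,u)$ by $\beta\in(0,1]$, recompute $\omega$, and keep the same notation. Then (7) still holds and $\sum_i z_{ikt}\le\beta\Lambda_{kt}$. We construct a policy with independent vehicles whose expected departures equal $d$. Assume this has been done before period $t$, drop the index $t$, and omit types of rate zero from the matching.

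**Preference lists.** By (7), the vector $(z_{ik}/\omega_i)_k$ lies in a polymatroid. Each vertex of a polymatroid is the vector of marginal ranks along an ordered list of elements (Edmonds 1970). Here, the marginal rank of $k$ is the probability that $k$ is the first listed type with a request. Thus there is a random list for state $i$ under which that probability is $z_{ik}/\omega_i$.

**Policy.** Represent type $k$ by a circle $O_k$ of length $\Lambda_k$, and place each request uniformly on its circle. The requests then form a unit-rate Poisson process on the circles. Let $\pi_{vi}$ be the probability that vehicle $v$ is idle in state $i$, and set

$$
p_{vk}=\sum_i\pi_{vi}\frac{z_{ik}}{\omega_i\Lambda_k},\qquad\text{so that}\quad\sum_vp_{vk}\le\beta.
$$

Each vehicle draws a list for its state, with busy vehicles taking the empty list. It also draws a uniform starting point on each circle, a uniform priority $\tau_v\in[0,1]$, and indicators $\xi_{vk}$ equal to one with probability $e^{-\tau_vp_{vk}}$.

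In increasing order of $\tau_v$, each vehicle traverses the circles on its list and stops at the first point it sees. A position on $O_k$ is *open* to $v$ if $\xi_{vk}=1$ and no earlier vehicle $v'$ with $\xi_{v'k}=1$ has traversed it. At open positions, $v$ sees real requests. Elsewhere it sees its own simulated unit-rate Poisson process.

A vehicle that stops on $O_k$ takes $(i,k)$, loaded if the point is real and empty otherwise. A vehicle that sees no point takes $(i,k)$ empty with probability $u_{ik}/(\omega_i-\sum_{k'}z_{ik'})$.

**Independence.** No position of the real process is examined twice, and the next position examined depends only on information already revealed. By the strong Markov property, each vehicle sees a fresh unit-rate Poisson process along its route. Extend every route by a simulated half-line. The distances to the first points are then independent exponential variables, independent of the past and of the draws made before the traversals.

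Consequently, the traversed sets and departures are independent across vehicles, and independent of all priorities and indicators. A vehicle in state $i$ stops on $O_k$ with probability $z_{ik}/\omega_i$. This completes the induction and shows that expected costs equal $\sum c_{ikt}d_{ikt}$.

**Revenue.** The expected length that $v$ traverses on $O_k$ equals its probability of stopping there. By rotational symmetry, it traverses any given position with probability $p_{vk}$. Given its state, its stopping position on $O_k$ and $\tau_v=\tau$, that position is open with probability

$$
e^{-\tau p_{vk}}\prod_{v'\ne v}\Big(1-\int_0^\tau p_{v'k}e^{-sp_{v'k}}ds\Big)=e^{-\tau\sum_{v'}p_{v'k}}\ge e^{-\tau\beta}.
$$

Integrating over $\tau$ gives at least $g_\infty(\beta)/\beta$. The policy thus earns at least $g_\infty(\beta)$ times the revenue of the unscaled solution, at $\beta$ times its cost. Optimize this combination over the relaxation and apply (5).

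**Computation.** Submodular minimization separates (7), so the ellipsoid method solves the relaxation and finds the list distributions (Grötschel et al. 1988). To keep the data rational, round $\Lambda_{kt}$ up by a factor of at most $1+\delta$ in the first constraint, and then divide the solution by $1+\delta$. The probabilities $\pi_{vi}$ follow from a forward recursion. The proof of Theorem 3 covers batch policies. ∎

## 6. Networks Without Empty Travel

A shared bicycle normally moves only when someone rides it. We now forbid empty travel, so calendars use only step 1 of Section 3. All driving costs are zero in this section.

**Theorem 5.** *For every dynamic policy $\pi$, operating a single vehicle under a suitable calendar earns at least $R(\pi)/C$. In the station model, so does operating the whole fleet under a calendar with $a\equiv1$, and $\inf P^{\rm cal}/P^*=1/C$.*

The constant guarantee of Elmachtoub and Shi (2026) therefore does not survive time-varying demand. Nor can it be restored by a more elaborate efficient policy.

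**Theorem 6.** *For every $\epsilon>0$, approximating $P^*$ within a factor $C^{1-\epsilon}$ is NP-hard. In the station model, approximating $P^*$ within a factor $N^{1/50}$ is NP-hard. Both statements hold with fixed fares in $\{0,1\}$, with or without batch matching.*

The obstacle in proving Theorem 6 is that Poisson demand cannot supply exactly one customer. It cannot create a trip that always carries one vehicle and never two. We instead give each vehicle a *level* that performs a fair random walk when the vehicle is alone and drifts downward under competition. From level $w$, a lone vehicle survives on the order of $w^2$ steps, whereas competing vehicles survive on the order of $w$. This turns a small loss per trip into a polynomial gap.

## Appendix. Omitted Proofs

**Proof of Theorem 3.** Feige (1998) shows that the following is NP-hard for every $\delta>0$. Given subsets of an $n$-element universe and an integer $C$, distinguish between:

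- YES: some $C$ sets cover the universe.
- NO: no $C$ sets cover more than a fraction $1-1/e+\delta$.

We first bound the coverage of fewer sets, in the spirit of Guha and Khuller (1999). We may assume that a fractional cover of total weight $C$ exists, since otherwise a linear program certifies NO. Then every subset of the universe has at least a $1/C$ fraction of its elements in some set.

Suppose that $j\le C$ sets leave a fraction $\phi$ uncovered in a NO instance. Adding $C-j$ sets greedily leaves at most $\phi e^{-(1-j/C)}$ uncovered. This must be at least $1/e-\delta$. Hence the $j$ sets cover at most $1-e^{-j/C}+e\delta$.

Fix a small rational $\lambda>0$ and put $\lambda'=\lambda-\lambda^2\le1-e^{-\lambda}$. Start $C$ vehicles at a depot. At the end of period 1, each may move to a location representing any set, at cost $\kappa\lambda'/C$. In period 2, each element generates requests at rate $\lambda/n$, with fare 1 and no cost. A vehicle can serve the elements of its set.

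Let $V=(1-\kappa)\lambda'$. In a YES instance, occupying a cover and serving the first request earns at least $\lambda'$ and costs $\kappa\lambda'$. Thus $P^*_\kappa\ge V$. In a NO instance, even serving every covered request gives

$$
P^*\le\max_{j\le C}\Big[\lambda(1-e^{-j/C}+e\delta)-\kappa\lambda' j/C\Big]\le\gamma_\infty(\kappa)V+\lambda^2+e\delta\lambda.
$$

For small $\lambda$ and $\delta$, the last two terms sum to at most $\epsilon V$. ∎

**Proof of Theorem 5.** Some vehicle earns at least $R(\pi)/C$ under $\pi$. It can earn the same amount alone by simulating the others. Apply the construction of Theorem 1 to this vehicle with $C=\beta=1$. Its plan has $u=0$ and it never loses a bid, so its calendar uses no empty travel.

In the station model, replace $(a,q)$ by $(1,aq)$. The lone vehicle's motion is unchanged, and its revenue does not fall because $r(aq)\ge a\,r(q)$. Now add the other vehicles, attaching the same acceptance decision and travel time to each request in both systems.

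Represent a system by the multiset of its idle locations and ongoing trips. The smaller system remains contained in the larger one. Indeed, every request it serves is also served by the larger system. If only the larger system serves a request, the smaller one has no idle vehicle at that origin. Since $r\ge0$, adding vehicles does not reduce revenue.

For tightness, take $M=\lfloor e^\lambda/\sqrt\lambda\rfloor$ rounds of two periods each. Round $m$ has its own hub and $C$ further locations, called lanes. All vehicles start at hub 1. In the first period of round $m$, requests from the hub to each lane arrive at rate $\lambda$. In the second, requests from each lane to hub $m+1$ arrive at rate $\lambda$. These trips have fare zero and end at the start of the next period. In one final period, hub $M+1$ has requests of rate $\lambda$ and fare 1. There is no other demand, so a vehicle that misses a trip is stranded.

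A dynamic policy sends one vehicle to each lane. All vehicles finish with probability at least $1-2CMe^{-\lambda}$, so $P^*\to C$ as $\lambda\to\infty$.

Now fix a calendar and suppose that at least two vehicles reach a hub. Let $\nu_j(s)=\lambda a_j(s)q_j(s)$ for lane $j$. While the hub is nonempty, its departure rate to lane $j$ lies between $\nu_j$ and $C\nu_j$. If $\sum_j\int\nu_j\le1$, no vehicle leaves with probability at least $e^{-C}$.

Otherwise, take an initial interval on which the integrals $\mu_j=\int\nu_j$ sum to one. The first two departures occur in this interval and choose the same lane with probability at least

$$
e^{-C}\sum_j\mu_j^2/2\ge e^{-C}/(2C).
$$

That lane then receives at most one request with probability at least $\lambda e^{-\lambda}$. In either case, a vehicle is stranded with probability at least $\delta=\lambda e^{-\lambda-C}/(2C)$.

Let $X_m$ be the number of vehicles reaching hub $m$. This sequence is nonincreasing, so

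$$
C\ge\mathbb E[X_1-X_{M+1}]\ge\delta M\,\mathbb P(X_{M+1}\ge2).
$$

Thus $P^{\rm cal}\le1+C^2/(\delta M)$, which tends to 1. ∎

**Proof of Theorem 6.** Let $G$ be a graph with $n$ vertices and independence number $\alpha$, where $n$ is large. Zuckerman (2007) shows that, for every $\epsilon>0$, distinguishing $\alpha\ge n^{1-\epsilon}$ from $\alpha\le n^\epsilon$ is NP-hard.

In both constructions, every trip ends at the start of the next period. Our upper bounds apply to batch policies, and our lower bounds use sequential policies. Irrational rates can be rounded to polynomially many bits. This changes the law of the arrivals by an exponentially small amount in total variation, and revenue never exceeds $CT$.

*The general model.* Use one vehicle per vertex, so $C=n$. Set $w=2n^3$ and take $M=n^5$ rounds. A round consists of a two-period *test* for each edge, followed by one *payment* period. A vehicle's schedule consists of the tests of its incident edges and all payment periods.

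The state of a vehicle records its identity, its next scheduled item and a level, initially $w$. It can take part in an item only if that item is next on its schedule and its level is positive. Each trip advances its schedule. The requests are as follows.

- In the first period of a test, one type of rate $\ln2$ can be served by either endpoint. Serving it raises the level by one.
- In the second period, each endpoint has its own type of rate $n$. Serving it lowers the level by one.
- In a payment period, each vehicle has its own type of rate $n$, which leaves the level unchanged. These trips have fare 1, and all others have fare zero.

A vehicle that misses an item is stranded. Let $\Phi$ be the total level of vehicles that are not stranded, initially $nw$. If a test has $p$ participants and $U$ upward trips, then $\Delta\Phi\le2U-p$. Also $U\le\min\{p,Z\}$, where $Z$ is Poisson with mean $\ln2$. The expected change is therefore at most zero when $p\le1$, and at most $-\ln2$ when $p=2$.

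It follows that the expected number of tests with two participants is at most $nw/\ln2\le3n^4$. In a round without such a test, the paid vehicles form an independent set. Hence $P^*\le\alpha M+3n^5\le4\alpha M$.

Conversely, operate only the vehicles of a maximum independent set, each accepting its first available request. Each level performs at most $nM$ steps of a fair random walk. By Kolmogorov's inequality, it reaches zero with probability at most $nM/w^2=1/4$. The probability that one of the vehicle's rate-$n$ types has no request is at most $nMe^{-n}\le1/4$. Therefore

$$
\alpha M/2\le P^*\le4\alpha M,
$$

which proves the first statement.

*The station model.* Vehicles now have no identity, so the construction must also prevent them from avoiding competition by exchanging roles. Set

$$
w=2n^4,\qquad W=3w,\qquad M=n^8,\qquad h=\lfloor n^{2/3}/2\rfloor,\qquad C=hw.
$$

Add a loop to each vertex, ignoring loops when speaking of independent sets. Let $d_u\in[1,n]$ count the edges containing $u$, including its loop. Define $b=1/\sqrt2$, $\lambda=-\ln(1-b)$ and $\sigma=\lambda e^{-\lambda}$. Then $\lambda<5/4$, $\sigma<b$ and $\sigma^3>1/22$.

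For each round $m\le M$ and level $\ell\in[W]$, create a hub $(m,\ell)$, one location per vertex and one location per edge. Hubs with level $0$ or $W+1$, or with round $M+1$, have no demand. Initially, $h$ vehicles are at each hub $(1,\ell)$ with $w<\ell\le2w$. The locations for $(m,\ell)$ have demand only in the four periods of round $m$:

| Period | Trip | Rate | Fare |
|---|---|---|---|
| 1 | Hub to each vertex | $n$ | 1 |
| 2 | Vertex $u$ to each edge containing $u$ | $\lambda/d_u$ | 0 |
| 3 | Each edge to hub $(m+1,\ell+1)$ | $\lambda$ | 0 |
| 4 | Each vertex or edge to hub $(m+1,\ell-1)$ | $n$ | 0 |

A lone vehicle that accepts every available request moves up with probability $b^2=1/2$.

*Lower bound when $\alpha\ge n^{2/3}$.* Fix an independent set of size $2h$. Send the vehicles at each hub to distinct vertices of this set, and let each accept its first available request in the remaining periods of the round. Call it a failure if a hub holds more than $2h$ vehicles or a rate-$n$ trip has no request. Until a failure, vehicles use disjoint vertex and edge locations. Their levels can therefore be coupled with independent fair random walks, which they follow until they leave $[W]$.

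The number of these walks at any given level and round is a sum of independent indicators with mean at most $h$. Chernoff's bound and a union bound show that the probability of a failure is

$$
O\big(MW(e^{-h/3}+n^2e^{-n})\big)=o(1).
$$

Each walk stays in $[W]$ with probability at least $1-M/w^2=3/4$. Hence $P^*\ge CM/2$.

*Upper bound.* Fix a policy. Let $Y_{m\ell}$ and $U_{m\ell}$ count its period-1 and period-3 trips at $(m,\ell)$, so that revenue is $\sum Y_{m\ell}$. Put $\zeta=1/(110n^3)$. We claim that, conditional on the history through period 1 of round $m$,

$$
\mathbb E[U_{m\ell}]\le Y_{m\ell}/2-\zeta\,Y_{m\ell}\mathbf 1\{Y_{m\ell}>\alpha\}.\tag{8}
$$

Drop the indices. Let $x_u$ be the number of vehicles at vertex $u$, and let $Z_u$ be its number of period-2 requests. Define $A=\sum_ux_u\mathbf 1\{Z_u\ge1\}$, so that $\mathbb EA=bY$. The numbers $x_e$ of vehicles that reach the edges satisfy $\sum_ex_e\le A$.

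An edge receives at least one period-3 request with probability $b$, and at least two with probability $b-\sigma$. Conditional on period 2, the mean of $U$ is thus at most

$$
b\sum_ex_e-\sigma\mathbf 1\{\max_ex_e\ge2\}\ \le\ bA.\tag{9}
$$

This proves (8) when $Y\le\alpha$.

If $Y>\alpha$, either some vertex $u$ holds at least two vehicles or two adjacent vertices are occupied. In the first case, let $B$ be the event $Z_u=1$. In the second, let $B$ be the event that each of the two vertices receives exactly one request, and both requests lead to their common edge. In both cases $\mathbb P(B)\ge\sigma^2/n^2$.

On $B$, whatever the policy does, either $\sum_ex_e\le A-1$ or some $x_e\ge2$. The left side of (9) is then at most $bA-\sigma$. Therefore $\mathbb EU\le Y/2-\sigma^3/n^2$, which gives (8) when $Y\le5n$. When $Y>5n$, (8) follows instead from $\mathbb EU\le\sum_u\mathbb EZ_u=\lambda n<Y/4$.

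Now let $\Phi_m=\sum_\ell\ell Y_{m\ell}$, with $\Phi_{M+1}=0$. A vehicle that does not move up either moves down or never enters another round. Thus $\Phi_{m+1}\le\Phi_m+\sum_\ell(2U_{m\ell}-Y_{m\ell})$. Summing (8) and using $\Phi_1\le CW$ gives

$$
\mathbb E\sum_{m,\ell}Y_{m\ell}\mathbf 1\{Y_{m\ell}>\alpha\}\le\frac{CW}{2\zeta}.
$$

Consequently,

$$
P^*\le\alpha WM+\frac{CW}{2\zeta}=CM\Big(\frac{3\alpha}{h}+\frac{330}{n}\Big).
$$

When $\alpha\le n^{1/3}$, this is $O(n^{-1/3})CM$. The gap between the two cases is $\Omega(n^{1/3})$. Since $N=O(MWn^2)=O(n^{14})$, it exceeds $N^{1/50}$ for large $n$. ∎
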